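\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Finiteness of the K\"ahler Profinite Genus and Hodge Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a K\"ahler group that virtually embeds in a product of surface groups and a nilpotent group. We prove that only finitely many residually finite K\"ahler groups have the same profinite completion as $G$. This settles a question of Hughes, Llosa Isenrich, Py, Stover and Vidussi for this class, which contains every K\"ahler subgroup of a product of surface groups, of a right-angled Artin group, or of a Coxeter group. The finiteness comes from the algebraicity of Hodge loci, and it fails without the K\"ahler hypothesis: we construct such a $G$ that shares its profinite completion with infinitely many non-K\"ahler groups commensurable with it.
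\end{abstract}

\maketitle

\section{Introduction}
In 1964, Serre \cite{Se64} showed that an automorphism of $\C$ can change the fundamental group of a smooth projective variety, although it preserves the profinite completion of that group. The conjugates of one variety have only finitely many topological types, so the ambiguity produced in this way is finite. Finite ambiguity is also the rule for virtually nilpotent groups, by Pickel \cite{Pi71,Pi73}, and among arithmetic groups with the congruence subgroup property, by Aka \cite{Aka}. It is not the rule for finitely presented, residually finite groups; see for instance \cite{BRS}.

Recall that a \emph{K\"ahler group} is the fundamental group of a compact K\"ahler manifold. Answering a question of Arapura and Libgober, Du, Hao and Zhu \cite{DHZ} found K\"ahler and non-K\"ahler arithmetic lattices with isomorphic profinite completions. So the K\"ahler groups may form a proper subset of a profinite isomorphism class, and one would like to know the size of this subset. Following Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV}, the \emph{K\"ahler genus} $\mathcal G_{\mathcal K}(G)$ is the set of isomorphism classes of residually finite K\"ahler groups $H$ with $\widehat H\cong\widehat G$. They raise the following question.

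\begin{question}\label{question}
Is $\mathcal G_{\mathcal K}(G)$ finite for every residually finite K\"ahler group $G$?
\end{question}

They prove that the K\"ahler genus is a single class for products of orbisurface groups and abelian groups, and for the kernels of factorwise surjective maps from products of surface groups to $\Z^2$. They also prove finiteness for certain commensurable groups. We treat the following much larger class.

\begin{definition}
A group is of \emph{product type} if a subgroup of finite index embeds in $\Pi_1\times\dots\times\Pi_r\times N$, where $r\ge0$, the $\Pi_i$ are surface groups and $N$ is a finitely generated nilpotent group.
\end{definition}

\begin{mainthm}\label{thm:main}
If $G$ is a K\"ahler group of product type, then $\mathcal G_{\mathcal K}(G)$ is finite.
\end{mainthm}

\begin{remark}
The theorem applies to all K\"ahler subgroups of products of any number of surface groups. These include the groups with exotic finiteness properties of \cite{DPS,Ll}, and no classification of them is needed. It also applies to all K\"ahler subgroups of Coxeter groups and right-angled Artin groups \cite{Py13}, to solvable K\"ahler groups \cite{Dz}, and to K\"ahler central extensions of products of surface groups.
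\end{remark}

Theorem \ref{thm:main} is proved together with a statement about arbitrary K\"ahler groups. For a finitely generated group $H$, let $H_n$ be the intersection of its subgroups of index at most $n$. Let $R_{n,c}(H)$ be the intersection of the kernels of all epimorphisms from $H_n$ onto orbisurface groups and onto torsion-free nilpotent groups of class at most $c$.

\begin{mainthm}\label{thm:general}
Let $G$ be any K\"ahler group, and let $n\ge1$ and $c\ge0$. As $H$ ranges over all K\"ahler groups with $\widehat H\cong\widehat G$, the groups $H/R_{n,c}(H)$ fall into finitely many isomorphism classes.
\end{mainthm}

The group $H/R_{1,0}(H)$ is the image of the universal homomorphism from $H$ to a product of orbisurface groups. It is shown in \cite{HLPSV} that $\widehat H$ determines the profinite closure of this image; see \cite{Su} for related results on cohomology jump loci. Theorem \ref{thm:general} recovers the discrete image up to finitely many possibilities. Our last result shows that, for groups of product type, the passage from profinite to discrete groups cannot be made by group theory alone.

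\begin{mainthm}\label{thm:infinite}
There are infinitely many pairwise non-isomorphic finitely presented groups of product type with the following properties. They have isomorphic profinite completions, and they all contain the same K\"ahler group with the same finite index. At least one of them is K\"ahler, and all but finitely many are not.
\end{mainthm}

Thus the phenomenon found in \cite{DHZ} occurs infinitely often within one profinite class and one commensurability class.

The proof of Theorems \ref{thm:main} and \ref{thm:general} has two ingredients. The first is Pickel's method, which uses theorems of Borel and Serre to bound the number of nilpotent truncations of our groups. It does not bound the number of ways to attach a truncation to the surface groups, because mapping class groups may realize very few automorphisms of the truncations. This is the source of Theorem \ref{thm:infinite}. The second ingredient encodes the attachment by an integral tensor. For a K\"ahler group, this tensor is a Hodge class at some point of a moduli space of curves, and the profinite completion bounds its norm. The theorems of Cattani--Deligne--Kaplan \cite{CDK} and Brosnan--Pearlstein--Schnell \cite{BPS} then leave finitely many monodromy orbits.

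We do not answer Question \ref{question} in general. For a group with property (T), the quotients in Theorem \ref{thm:general} are finite, so our method says nothing about the following case.

\begin{question}
Is the K\"ahler genus of $\operatorname{Sp}(2g,\Z)$ finite for $g\ge3$?
\end{question}

\section{Preliminaries}
An \emph{orbisurface group} is a cocompact discrete subgroup of $\mathrm{PSL}(2,\mathbb R)$, and a \emph{surface group} is a torsion-free one. We write $\gamma_k(D)$ for the lower central series of $D$, with $\gamma_1(D)=D$, and $\sqrt{\gamma_k(D)}$ for the subgroup of elements having a nontrivial power in $\gamma_k(D)$. For a surface group the two series coincide \cite{La}. Surface groups are good in the sense of Serre \cite[I.2.6]{SeGC}; in particular, their profinite completions are torsion-free.

\subsection{Fibrations of K\"ahler groups}
The following facts are classical; see \cite[Section 2.3]{HLPSV} and \cite{PyBook}.

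\begin{theorem}\label{thm:fibrations}
Let $X$ be a compact K\"ahler manifold and $G=\pi_1(X)$. Up to isomorphism of the target, there are finitely many epimorphisms $\varrho_i:G\to\Gamma_i$, $1\le i\le r$, onto orbisurface groups with finitely generated kernel. Moreover:
\begin{enumerate}
\item Each $\varrho_i$ is induced by a unique holomorphic fibration $X\to C_i$ onto a compact Riemann surface, and $\Gamma_i$ is the orbifold fundamental group of the base.
\item For $i\ne j$, the subgroup $\varrho_i(\ker\varrho_j)$ has finite index in $\Gamma_i$.
\item Every epimorphism from $G$ onto an orbisurface group or a non-abelian free group factors through some $\varrho_i$.
\end{enumerate}
\end{theorem}

The map $\varrho=(\varrho_1,\dots,\varrho_r)$ is the \emph{universal homomorphism} of $G$.

\begin{theorem}[{\cite[Theorem C]{HLPSV}}]\label{thm:HLPSV}
Let $G,H$ be K\"ahler groups with universal homomorphisms $\varrho,\varrho'$, and let $\Theta:\widehat G\to\widehat H$ be an isomorphism. Then $\varrho$ and $\varrho'$ have the same number of components, and after reordering, $\Theta$ maps the closure of $\ker\varrho_i$ onto the closure of $\ker\varrho'_i$.
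\end{theorem}

The next two lemmas are standard. The first is the commutator argument of \cite{BHMS}.

\begin{lemma}\label{lem:commutator}
Let $\varrho_i:G\to\Gamma_i$, $1\le i\le r$, be epimorphisms of finitely generated groups such that $\varrho_i(\ker\varrho_j)$ has finite index for $i\ne j$. Then there are normal subgroups $\Gamma_i^*\le\Gamma_i$ of finite index with $\gamma_{r+1}(\prod\Gamma_i^*)\le\varrho(G)$. Moreover, $\varrho(G)$ is closed in the profinite topology of $\prod\Gamma_i$.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. Put $\Gamma_i^*=\bigcap_{j\ne i}\varrho_i(\ker\varrho_j)$. Given $r-1$ elements of $\Gamma_i^*$ indexed by $j\neq i$, lift the $j$-th to $\ker\varrho_j$. The iterated commutator of the lifts lies in $\ker\varrho_j$ for every $j\ne i$. Hence $\varrho(G)$ contains the subgroup $\gamma_{r-1}(\Gamma_i^*)$ of the $i$-th factor. The last assertion follows because all subgroups of a finitely generated virtually nilpotent group are closed.
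\end{proof}

\begin{lemma}\label{lem:topology}
Let $D\le M$ be finitely generated groups with $\gamma_k(M)\le D$ for some $k$. Then $\widehat D\to\widehat M$ is injective.
\end{lemma}
\begin{proof}
There is a chain $D=D^0\trianglelefteq\dots\trianglelefteq D^l=M$ of finitely generated groups with cyclic quotients. A subgroup of finite index in $D^j$ contains a characteristic subgroup $K$ of finite index. The group $D^{j+1}/K$ is finite-by-cyclic, hence residually finite. So $D^{j+1}$ induces the full profinite topology on $D^j$.
\end{proof}

\subsection{Finiteness theorems for algebraic groups}
\begin{definition}
A \emph{tensor structure} $\cD$ is a finite list of free $\Z$-modules of finite rank, together with a finite list of linear maps between tensor products of these modules. The empty tensor product is $\Z$. An isomorphism is a list of module isomorphisms commuting with the maps.
\end{definition}

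The automorphisms of $\cD\otimes\Q$ form a linear algebraic $\Q$-group $\mathbf A$, of which $\Aut(\cD)$ is an arithmetic subgroup. A \emph{tensor space} $T(B)$ on a module $B$ is a finite direct sum of modules $B^{\otimes a}\otimes(B^*)^{\otimes b}$.

\begin{theorem}\label{thm:borel}
Let $\cD$ be a tensor structure, let $B$ be one of its modules, and let $\mathbf S$ be the image of $\mathbf A$ in $\GL(B\otimes\Q)$.
\begin{enumerate}
\item The tensor structures $\cD'$ with $\cD'\otimes\Z_p\cong\cD\otimes\Z_p$ for all primes $p$ fall into finitely many isomorphism classes.
\item The image of $\Aut(\cD)$ has finite index in $\mathbf S(\Z)\coloneqq\mathbf S(\Q)\cap\GL(B)$.
\item There are a tensor space $T(B)$ and a nonzero $v\in T(B)$ such that $\mathbf S$ is the stabilizer of the line through $v$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), the forms $\cD'\otimes\Q$ give classes in $H^1(\Q,\mathbf A)$ that are trivial at all finite places. There are finitely many such classes \cite[Th\'eor\`eme 7.1]{BS}. For one rational form, with automorphism group $\mathbf A'$, the integral structures in question correspond to the double cosets $\mathbf A'(\Q)\backslash\mathbf A'(\mathbb A^f_\Q)/\mathbf A'(\widehat\Z)$. These are finite in number \cite[Theorem 5.1]{Bo}. Part (2) is \cite[Theorem 4.1]{PR}, and (3) is Chevalley's theorem \cite[Proposition 3.1]{De82}.
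\end{proof}

\subsection{Mixed Hodge structures and Hodge loci}
Fix $c\ge1$. For points $a,b$ of a connected manifold $X$, let $\Z[\pi_1(X;a,b)]$ be the free abelian group on the homotopy classes of paths from $a$ to $b$. Let $I$ be the augmentation ideal of $\Z[\pi_1(X,a)]$. We write $\Z_c(X;a,b)$ for the quotient of $\Z[\pi_1(X;a,b)]$ by $I^{c+1}\Z[\pi_1(X;a,b)]$, taken modulo torsion.

\begin{theorem}\label{thm:hain}
If $X$ is compact K\"ahler, then $\Z_c(X;a,b)$ carries a mixed Hodge structure, which is functorial for holomorphic maps and compatible with composition of paths. Its weight filtration $W_{-k}$ is given by the powers $I^k$, and $I/I^2$ has the usual Hodge structure of $H_1(X)$.

Let $Y\to S$ be a smooth projective family with connected fibres over a smooth quasi-projective base, and let $a,b$ be sections that are equal or disjoint. Then the groups $\Z_c(Y_s;a(s),b(s))$ form an admissible variation of mixed Hodge structure.
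\end{theorem}

For the first part see \cite{Ha,HZ}. For the second, Beilinson's theorem \cite[Proposition 3.4]{DG} expresses these groups through the relative homology of a topologically locally trivial family of algebraic pairs, and variations of this kind are admissible \cite{SZ,Sa}.

A \emph{Hodge class of type $(p,p)$} is an integral element of $F^p\cap W_{2p}$.

\begin{lemma}\label{lem:line}
Suppose that the modules of $\cD$ carry mixed Hodge structures for which all its maps are morphisms. Let $v\in T(B)$ be nonzero and span a line stable under $\mathbf A$. Then the least $k$ with $v\in W_k$ is even, say $k=2p$, and $v$ is a Hodge class of type $(p,p)$.
\end{lemma}
\begin{proof}
Deligne's bigrading $\bigoplus I^{p,q}$ of a mixed Hodge structure is functorial and compatible with tensor products and duals. It therefore defines a homomorphism $(\C^\times)^2\to\mathbf A(\C)$, and so $v$ lies in a single $I^{p,q}\subset F^p\cap W_{p+q}$. The image of $v$ in $\Gr^W_{p+q}$ is nonzero, real and of type $(p,q)$. Hence $p=q$.
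\end{proof}

\begin{theorem}[\cite{CDK,BPS}]\label{thm:locus}
Let $\mathcal V$ be an admissible integral variation of mixed Hodge structure on a smooth quasi-projective variety $S$, with graded polarization $Q$. Fix $p$ and $K$. Consider the pairs $(s,w)$, where $w\in\mathcal V_s$ is a Hodge class of type $(p,p)$ whose image $\bar w\in\Gr^W_{2p}$ satisfies $|Q(\bar w,\bar w)|\le K$. This subset of the \'etal\'e space of $\mathcal V$ has finitely many path components.
\end{theorem}

We indicate how this formulation follows from the references. A Hodge class $w$ is determined by $\bar w$. By \cite[Theorem 1.1]{CDK}, the Hodge classes of norm at most $K$ in $\Gr^W_{2p}\mathcal V$ form an algebraic variety $Z$. By \cite[Section 3]{BPS}, those that lift to Hodge classes of $\mathcal V$ form an algebraic subset $Z'\subset Z$, cut out by admissible generalized normal functions. Each of the countably many irreducible components of our locus is algebraic \cite[Theorem 1]{BPS}, and their images cover $Z'$. So finitely many images cover $Z'$, and the corresponding components exhaust the locus.

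\section{Nilpotent Truncations of Fibred K\"ahler Groups}
In this section we prove Theorem \ref{thm:truncation}, from which Theorems \ref{thm:main} and \ref{thm:general} will be deduced.

\subsection{Fibred systems}
\begin{definition}
A \emph{fibred system} consists of a K\"ahler group $G$, a normal subgroup $G_0$ of finite index, and epimorphisms $\rho_i:G_0\to\Pi_i$, $1\le i\le r$, onto surface groups. We require that their kernels be finitely generated, pairwise distinct, and permuted by conjugation in $G$.

A \emph{profinite isomorphism} between systems on $G$ and $H$ is an isomorphism $\widehat G\to\widehat H$ that matches the closures of $G_0$ and $H_0$, and the closures of the $i$-th kernels for each $i$.
\end{definition}

Put $F=G/G_0$, $P_G=\prod\Pi_i$ and $\rho=(\rho_i):G_0\to P_G$. Conjugation induces an action of $G$ on $P_G$ which permutes the factors. Define
\[
E_G=(P_G\rtimes G)\big/\{(\rho(g)^{-1},g):g\in G_0\}.
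\]
This is an extension of $F$ by $P_G$, and $\rho$ extends to a homomorphism $\rho:G\to E_G$ with the same kernel. The same formula expresses $\widehat E_G$ in terms of $\widehat P_G$ and $\widehat G$. Hence a profinite isomorphism of systems identifies the finite quotients $F$ and their actions on $\{1,\dots,r\}$. It also induces an isomorphism $\widehat E_G\cong\widehat E_H$ that commutes with $\rho$ and matches the subgroups $\widehat\Pi_i$.

For $c\ge1$, put
\[
N_c(G)=G\big/\sqrt{\gamma_{c+1}(G_0)},\qquad N_c(E_G)=E_G/\gamma_{c+1}(P_G).
\]
The \emph{$c$-th truncation} of the system is the pair formed by $E_G$ and the homomorphism $N_c(G)\to N_c(E_G)$. Note that it retains the whole group $E_G$. An isomorphism of truncations consists of an isomorphism $E_G\to E_H$ taking $P_G$ to $P_H$, and a compatible isomorphism $N_c(G)\to N_c(H)$.

\begin{theorem}\label{thm:truncation}
For each $c\ge1$, the fibred systems profinitely isomorphic to a given one have only finitely many $c$-th truncations up to isomorphism.
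\end{theorem}

\subsection{Linearization}
Fix $c$. Let $D$ be a finitely generated group with an epimorphism onto a finite group $\Phi$, with kernel $D_0$. Put $J=\ker(\Z[D]\to\Z[\Phi])$, and let $A(D)$ be the ring $\Z[D]/J^{c+1}$ modulo torsion. It is free of finite rank, and it is graded by the cosets of $D_0$:
\[
A(D)=\bigoplus_{f\in\Phi}A(D)_f.
\]
The kernel of $D\to A(D)^\times$ is $\sqrt{\gamma_{c+1}(D_0)}$; see \cite[Appendix A]{Qu}. We apply this to $G\to F$, to $G\times G\to F\times F$ and to $E_G\to F$. In particular, $N_c(G)\subset A(G)$ and $N_c(E_G)\subset A(E_G)$.

\begin{definition}
The tensor structure $\cD(G)$ of a fibred system has the modules
\[
A(G),\quad A(G\times G),\quad B_G=A(E_G),\quad H_1(\Pi_i),\quad H_2(\Pi_i)\qquad(1\le i\le r)
\]
and the following maps:
\begin{itemize}
\item the products, units, augmentations $\varepsilon$, and projections onto the $F$-graded pieces of $A(G)$ and $B_G$;
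\item the natural map $\mu:A(G)\otimes A(G)\to A(G\times G)$ and the diagonal $\delta:A(G)\to A(G\times G)$;
\item the map $A(G)\to B_G$ induced by $\rho$;
\item the maps $B_G\to H_1(\Pi_i)$ that send an element of $P_G$ to the class of its $i$-th coordinate and vanish on $E_G\smallsetminus P_G$;
\item the maps $H_2(\Pi_i)\to H_1(\Pi_i)^{\otimes2}$ dual to the cup products.
\end{itemize}
\end{definition}

Let $N^+(G)$ be the set of homogeneous elements $a\in A(G)$ with $\varepsilon(a)=1$ and $\delta(a)=\mu(a\otimes a)$. It depends only on $\cD(G)$.

\begin{lemma}\label{lem:linearization}
The set $N^+(G)$ is a finitely generated group containing $N_c(G)$ with finite index. If the systems on $G$ and $H$ are profinitely isomorphic, then $\cD(G)\otimes\Z_p\cong\cD(H)\otimes\Z_p$ for all $p$, and
\[
[N^+(G):N_c(G)]=[N^+(H):N_c(H)].
\]
\end{lemma}
\begin{proof}
The rings $\Z[D]/(J^{c+1},p^k)$ are finite. It follows that $A(D)\otimes\Z_p$ is the quotient of $\Z_p[[\widehat D]]$ by the closure of $J^{c+1}$, modulo torsion. So it depends functorially on $\widehat D\to\Phi$. By goodness, $H_*(\Pi_i)\otimes\Z_p$ and its coproduct depend functorially on $\widehat\Pi_i$. This gives the isomorphisms over $\Z_p$.

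The equations defining $N^+(G)$ cut out a unipotent $\Q$-group $\mathbf U$ in $A(G)_1\otimes\Q$. It is the Mal'cev completion of the image $N_0$ of $G_0$ \cite[Appendix A]{Qu}. Thus $N_0$ has finite index in $\mathbf U(\Z)=\mathbf U(\Q)\cap A(G)$, and $N^+(G)=N_c(G)\mathbf U(\Z)$. The profinite completion of $\mathbf U(\Z)$ is the product of the pro-$p$ groups $\mathbf U(\Z_p)$. Hence
\[
[N^+(G):N_c(G)]=[\mathbf U(\Z):N_0]=\prod_p[\mathbf U(\Z_p):N_{0,p}],
\]
where $N_{0,p}$ is the closure of $N_0$ in $A(G)\otimes\Z_p$. This closure is the image of $\widehat G_0$, so every factor is a profinite invariant of the system.
\end{proof}

\subsection{The Hodge locus argument}
Let $H$ carry a fibred system, and write $H=\pi_1(X)$ with $X$ compact K\"ahler. Let $X_0\to X$ be the cover corresponding to $H_0$, with base point $x$. By Theorem \ref{thm:fibrations}, each $\rho_i$ is induced by a fibration $X_0\to C_i$. Since $\Pi_i$ is torsion-free, $\Pi_i=\pi_1(C_i)$. By uniqueness of the fibrations, the deck group $F$ acts holomorphically on $\bigsqcup C_i$, hence on $Y=\prod C_i$, and the map $X_0\to Y$ is equivariant. Let $y$ be the image of $x$.

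An element of $H$ is a pair consisting of $f\in F$ and a homotopy class of paths in $X_0$ from $x$ to $fx$. In the same way, $E_H$ is identified with the group $E(Y,y)$ of pairs consisting of $f\in F$ and a class of paths in $Y$ from $y$ to $fy$. Therefore
\begin{equation}\label{eq:paths}
A(H)=\bigoplus_{f\in F}\Z_c(X_0;x,fx),\qquad B_H=\bigoplus_{f\in F}\Z_c(Y;y,fy),
\end{equation}
and similarly for $A(H\times H)$. By Theorem \ref{thm:hain}, the modules of $\cD(H)$ carry mixed Hodge structures. All maps of $\cD(H)$ are morphisms, since they are built from composition of paths, holomorphic maps, and the identification of $I/I^2$ with $H_1$. The weight filtration of $B_H$ is the $J$-adic filtration, so it is determined by $\cD(H)$.

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
Let $H$ range over the systems in the given profinite class. We identify their finite quotients with one group $F$. The genera of the $\Pi_i$ and the action of $F$ on $\{1,\dots,r\}$ do not depend on $H$. We will repeatedly divide the systems into finitely many classes and keep one class.

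\textbf{Step 1: a fixed tensor structure.} By Lemma \ref{lem:linearization} and Theorem \ref{thm:borel}(1), we may assume that there are isomorphisms
\[
g_H:\cD\longrightarrow\cD(H)
\]
from a fixed tensor structure $\cD$. Let $B$ be the module of $\cD$ corresponding to $B_H$, and take $\mathbf S$ and $v\in T(B)$ as in Theorem \ref{thm:borel}. By Lemma \ref{lem:line}, the vector $v_H=g_H(v)\in T(B_H)$ is a Hodge class of type $(p,p)$. The integer $p$ does not depend on $H$, because the weight filtration is determined by the tensor structure.

\textbf{Step 2: a fixed variation.} Consider all tuples consisting of curves $C_1,\dots,C_r$ of the given genera, an action of $F$ on $\bigsqcup C_i$ inducing the given permutation action, and a point $y\in\prod C_i$. They all occur in one algebraic family over a base of finite type. Indeed, curves with level three structure have fine moduli schemes, and schemes of isomorphisms between curves of genus at least two are finite over the base \cite{DM}. Divide the base into finitely many smooth connected quasi-projective strata, on each of which every equation $fy=y$ holds everywhere or nowhere.

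We may assume that all our systems give points $s_H$ of one stratum $S$. The groups $E_s=E(Y_s,y_s)$ form a local system of groups on $S$, with $E_{s_H}=E_H$. By Theorem \ref{thm:hain}, the modules $\mathcal B_s=A(E_s)$ form an admissible variation $\mathcal B$. At $s_H$ it has the mixed Hodge structure \eqref{eq:paths}.

We choose a graded polarization. Let $L_s=\bigoplus_iH_1(C_{i,s};\Q)$. Multiplication gives surjections of variations of Hodge structure
\begin{equation}\label{eq:graded}
L_s^{\otimes k}\otimes\Q[F]\longrightarrow\Gr^W_{-k}\mathcal B_s\otimes\Q.
\end{equation}
The source is polarized by the intersection forms of the curves and the form on $\Q[F]$ with orthonormal basis $F$. We polarize the target by identifying it with the orthogonal complement of the kernel. This induces a graded polarization $Q$ of the admissible variation $T(\mathcal B)$.

\textbf{Step 3: the norm is bounded.} The isomorphism $g_H$ respects the maps \eqref{eq:graded}, which are defined by the tensor structure, and it induces the identity on $\Q[F]$. It also respects $H_2(\Pi_i)\to H_1(\Pi_i)^{\otimes2}$, and $H_2(\Pi_i)\cong\Z$. So the pullback by $g_H$ of the intersection form of $C_i$ is independent of $H$ up to sign. These $r$ signs determine the pullback of $Q$ to $\Gr^WT(B)$. Consequently, $Q(\bar v_H,\bar v_H)$ takes at most $2^r$ values.

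By Theorem \ref{thm:locus}, we may now assume that all pairs $(s_H,v_H)$ lie in one path component of the \'etal\'e space of $T(\mathcal B)$. Fix one system $H'$. Parallel transport gives group isomorphisms $\tau_H:E_{H'}\to E_H$, taking $P_{H'}$ to $P_H$, such that $(\tau_H)_*v_{H'}=v_H$.

\textbf{Step 4: back to groups.} The automorphism
\[
\sigma_H=g_H^{-1}\circ(\tau_H)_*\circ g_{H'}
\]
of $B$ fixes $v$, so it lies in $\mathbf S(\Z)$. Replacing $g_H$ by $g_Ha$ with $a\in\Aut(\cD)$ replaces $\sigma_H$ by $a^{-1}\sigma_H$. By Theorem \ref{thm:borel}(2), we may therefore arrange that $\sigma_H$ takes finitely many values, and then keep the systems with one given value.

Fix one of these systems, $H''$. For any other $H$, the isomorphism $g_{H''}g_H^{-1}:\cD(H)\to\cD(H'')$ is induced on $B_H$ by the group isomorphism $\tau_{H''}\tau_H^{-1}:E_H\to E_{H''}$. It maps $N_c(H)$ onto a subgroup $N$ of $N^+(H'')$. Hence the truncation of $H$ is isomorphic to the pair formed by $E_{H''}$ and the restriction of $A(H'')\to B_{H''}$ to $N$. By Lemma \ref{lem:linearization}, $N$ has a fixed finite index in the finitely generated group $N^+(H'')$. There are finitely many such subgroups.
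\end{proof}

\section{The K\"ahler Genus of Groups of Product Type}
We now show that, for a suitable fibred system, a deep enough truncation determines the quotients in Theorem \ref{thm:general}. Fix a K\"ahler group $G$ and $n\ge1$. Let $\varrho:G_n\to\prod_{i=1}^r\Gamma_i$ be the universal homomorphism of $G_n$, and put $m=r+1$.

\begin{lemma}\label{lem:system}
Every K\"ahler group $H$ with $\widehat H\cong\widehat G$ carries a fibred system such that:
\begin{enumerate}
\item $H_0\le H_n$, and $\ker\rho$ is the kernel of the universal homomorphism of $H_n$;
\item $\gamma_m(P_H)\le\rho(H_0)$;
\item all these systems are profinitely isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with $G$. Take $\Gamma_i^*$ as in Lemma \ref{lem:commutator}. Choose $l$ such that each characteristic subgroup $(\Gamma_i)_l$ is torsion-free and contained in $\Gamma_i^*$, and put $G_0=\varrho^{-1}(\prod(\Gamma_i)_l)$. Conjugation by $G$ permutes the groups $\ker\varrho_i$, so $G_0$ is normal in $G$. Let $\rho_i$ be the restriction of $\varrho_i$ to $G_0$, and let $\Pi_i$ be its image. The kernels are finitely generated, and they are distinct by Theorem \ref{thm:fibrations}(2). This is a fibred system satisfying (1). It satisfies (2) because $\rho(G_0)=\varrho(G_n)\cap\prod(\Gamma_i)_l$.

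Now let $\Theta:\widehat G\to\widehat H$ be an isomorphism. It restricts to $\widehat{G_n}\cong\widehat{H_n}$, to which Theorem \ref{thm:HLPSV} applies. Let $H_0$ be the preimage in $H$ of $\Theta(\widehat G_0)$, and restrict the components of the universal homomorphism of $H_n$ to $H_0$. Their images are orbisurface groups with profinite completions $\widehat\Pi_i$, so they are surface groups. We obtain a system satisfying (1) and (3). The closure of $\rho(H_0)$ in $\widehat P_H$ corresponds to that of $\rho(G_0)$, so it contains $\gamma_m(\widehat P_H)$. By Lemma \ref{lem:commutator}, $\rho(H_0)$ is closed in $P_H$, and (2) follows.
\end{proof}

For these systems and $c\ge1$, put
\[
K_c(H)=\ker\rho\cap\sqrt{\gamma_{c+1}(H_0)}.
\]
Then $H/K_c(H)$ is the image of $H$ in $E_H\times N_c(H)$.

\begin{proposition}\label{prop:finite}
The image of $H$ in $E_H\times N_c(H)$ contains $\gamma_{m+c}(P_H)\times1$. The groups $H/K_c(H)$ fall into finitely many isomorphism classes.
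\end{proposition}
\begin{proof}
Each $\rho_i$ is onto, so $[\gamma_k(P_H),\rho(H_0)]=\gamma_{k+1}(P_H)$ for all $k$. By Lemma \ref{lem:system}(2) and induction,
\[
\gamma_{m+c}(P_H)\le\rho(\gamma_{c+1}(H_0)).
\]
This proves the first assertion.

Put $d=m+c-1\ge c$. By the first assertion, $H/K_c(H)$ is the full preimage in $E_H\times N_c(H)$ of the image of
\[
N_d(H)\longrightarrow N_d(E_H)\times N_c(H).
\]
Here $N_c(H)=N_d(H)/\sqrt{\gamma_{c+1}(N_0)}$, where $N_0$ is the kernel of $N_d(H)\to E_H/P_H$. Thus the $d$-th truncation determines $H/K_c(H)$, and Theorem \ref{thm:truncation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $K=K_{c+1}(H)$. By Lemma \ref{lem:system}(1) and Theorem \ref{thm:fibrations}(3), we have $K\le R_{n,c}(H)\le H_n$. It follows that $R_{n,c}(H/K)=R_{n,c}(H)/K$. So the group $H/K$ determines $H/R_{n,c}(H)$, and Proposition \ref{prop:finite} completes the proof.
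\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $n$ and $c\ge1$ such that $G_n$ embeds in a product of surface groups and a torsion-free nilpotent group of class at most $c$. The projection of $G_n$ to a surface group is a surface group, a non-abelian free group, or a free abelian group of rank at most one. By Theorem \ref{thm:fibrations}(3), all the projections kill $R_{n,c}(G)$. Hence $R_{n,c}(G)=1$, and so $K_c(G)=1$.

Let $N_0=G_0/\sqrt{\gamma_{c+1}(G_0)}$. Then $G_0$ embeds in $M=P_G\times N_0$, and by Proposition \ref{prop:finite} it contains $\gamma_{m+c}(M)$. By Lemma \ref{lem:topology}, the map $\widehat G_0\to\widehat P_G\times\widehat N_0$ is injective.

Let $H$ be a residually finite K\"ahler group with $\widehat H\cong\widehat G$. The composition
\[
H_0\longrightarrow\widehat H_0\cong\widehat G_0\longrightarrow\widehat P_G\times\widehat N_0
\]
is injective. Its first component kills $\ker\rho$, by Lemma \ref{lem:system}(3). Its second component kills $\sqrt{\gamma_{c+1}(H_0)}$, because $\widehat N_0$ is torsion-free and nilpotent of class at most $c$. Therefore $K_c(H)=1$, and Proposition \ref{prop:finite} leaves finitely many possibilities for $H$.
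\end{proof}

\section{Infinitely Many Non-K\"ahler Groups in One Profinite Class}
In this section we prove Theorem \ref{thm:infinite}. The Galois action on profinite triangle groups was used in \cite{BCG,GJ} to produce finite families of profinitely isomorphic groups. We obtain an infinite family by letting it move a cohomology class that is not required to remain algebraic.

\subsection{The construction}
Let $\mathcal E$ be an elliptic curve over $\Q$ without complex multiplication. Take a curve of genus at least two over $\overline\Q$ that covers $\mathcal E$, and a Belyi map on it \cite{Be}. Let $C\to\mathbb P^1$ be the Galois closure of this map, with group $F$. The orbifold fundamental group $\Delta$ of $C/F$ is a cocompact triangle group. It is an extension of $F$ by $\Pi=\pi_1(C)$, and $\operatorname{Out}(\Delta)$ is finite. Put
\[
D=\Delta\times_F\Delta=\pi_1^{\mathrm{orb}}\big((C\times C)/F\big).
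\]

The $\mathcal E$-isotypic part of the Jacobian of $C$ gives an $F$-invariant decomposition
\[
H_1(C;\Q)=(V\otimes M)\oplus V',\qquad V=H_1(\mathcal E;\Q),\quad M=\operatorname{Hom}(\mathcal E,\operatorname{Jac}C)\otimes\Q\ne0.
\]
It is orthogonal for the intersection form $\langle\,,\rangle$, and $F$ acts on $V\otimes M$ through $M$. Since $\operatorname{End}(\mathcal E)=\Z$, the form on $V\otimes M$ is the product of the alternating form on $V$ and a symmetric form on $M$. Let $\pi$ be the projection onto $V\otimes M$.

For $u\in\SL(H_1(\mathcal E;\Z))=\SL(2,\Z)$, the map $\tilde u=(u\otimes1)\oplus\mathrm{id}$ is symplectic and commutes with $F$. The bilinear form $(x,y)\mapsto\langle\tilde u\pi x,y\rangle$ is a class
\[
\beta_u\in\big(H^1(C;\Q)\otimes H^1(C;\Q)\big)^F\subset H^2(D;\Q).
\]
The map $u\mapsto\beta_u$ is injective and linear in the entries of $u$. The class $\beta_1$ has type $(1,1)$.

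Let $t$ be the order of the torsion subgroup of $H^2(D;\Z)$, and regard $\Lambda=tH^2(D;\Z)$ as a lattice in $H^2(D;\Q)$. Let $\kappa$ be the canonical class of $C\times C$, and choose an integer $a$ such that $a\kappa+\beta_1$ is ample. For a sufficiently divisible integer $b>0$, all the classes
\[
e_u=b(a\kappa+\beta_u)
\]
lie in $\Lambda$, and $e_1$ is the equivariant Chern class of an $F$-linearized very ample line bundle $\mathcal L$ on $C\times C$. Finally, let $\mathcal M$ be a very ample line bundle on an abelian surface $T$, with Chern class $\theta\in H^2(\Z^4;\Z)$. Define $G_u$ to be the central extension
\[
1\longrightarrow\Z\longrightarrow G_u\longrightarrow D\times\Z^4\longrightarrow1
\]
with class $e_u-\theta$. It is finitely presented. Let $G_u^\circ$ be the preimage of $\Pi\times\Pi\times\Z^4$, which has index $|F|$.

\subsection{The K\"ahler member}
The following use of joins goes back to the constructions of nilpotent K\"ahler groups in \cite{Ca,CT}.

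\begin{proposition}\label{prop:kahler}
Every $G_u$ is of product type, and $G_1$ is a K\"ahler group.
\end{proposition}
\begin{proof}
The group $H^2(\Pi\times\Pi\times\Z^4;\Z)$ is spanned by cup products of classes of degree one. So $G_u^\circ$ is the pullback of a central extension $N$ of the abelianization, and it embeds in $\Pi\times\Pi\times N$ with $N$ nilpotent.

Use $\mathcal L$ and $\mathcal M$ to embed $C\times C$ and $T$ in complementary linear subspaces of a projective space, and let $Z$ be their join. It has dimension five, and $F$ acts on it. The complement $U$ of the two surfaces in $Z$ is the $\C^\times$-bundle of $\mathcal L^{-1}\boxtimes\mathcal M$. Hence $\pi_1^{\mathrm{orb}}(U/F)\cong G_1$.

Let $Z'$ be a simply connected smooth projective variety with a free action of $F$ \cite{Se58}. The variety $(U\times Z')/F$ is smooth with fundamental group $G_1$. Its complement in the projective variety $(Z\times Z')/F$ has codimension three. So a general linear section of dimension two is a smooth projective surface contained in $(U\times Z')/F$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GM}, its fundamental group is $G_1$.
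\end{proof}

\subsection{The other members}
\begin{proposition}\label{prop:twins}
There is a subgroup $\Sigma\le\SL(2,\Z)$ of finite index such that $\widehat G_u\cong\widehat G_1$ and $G_u^\circ\cong G_1^\circ$ for all $u\in\Sigma$.
\end{proposition}
\begin{proof}
Choose a number field $k$ over which $C$, a base point, the elements of $F$, and all elements of $M$ are defined. Then $\operatorname{Gal}(\overline\Q/k)$ acts on $\widehat\Delta$ by automorphisms inducing the identity on $F$. On the abelianization of $\widehat\Pi$ this is the action on the Tate module of the Jacobian. So an element $\sigma$ preserves our decomposition with finite adelic coefficients, and it acts on the first summand as $\lambda(\sigma)\otimes1$, where
\[
\lambda:\operatorname{Gal}(\overline\Q/k)\longrightarrow\GL(2,\widehat\Z)
\]
is the representation attached to $\mathcal E$. It acts on $H_2(\widehat\Pi;\widehat\Z)$ by the cyclotomic character, which equals $\det\lambda(\sigma)$.

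By Serre's theorem \cite{Se72}, the image of $\lambda$ is open, so it contains a congruence subgroup $\Sigma$ of $\SL(2,\Z)$. Let $u=\lambda(\sigma)\in\Sigma$, and consider the automorphism $\alpha=(\sigma,\mathrm{id})$ of $\widehat D=\widehat\Delta\times_F\widehat\Delta$. The group $D$ is good, so $H^2(\widehat D;\widehat\Z)=H^2(D;\Z)\otimes\widehat\Z$, and $\alpha^*$ preserves the torsion-free submodule $\Lambda\otimes\widehat\Z$. After tensoring with $\Q$, we have $\alpha^*\beta_1=\beta_u$, and $\alpha^*\kappa=\kappa$ since $\det u=1$. Hence $\alpha^*e_1=e_u$. Again by goodness, $\widehat G_u$ is the central extension of $\widehat D\times\widehat\Z^4$ by $\widehat\Z$ with class $e_u-\theta$. Therefore $\widehat G_u\cong\widehat G_1$.

After shrinking $\Sigma$, each $\tilde u$ preserves $H_1(C;\Z)$. It is then induced by an orientation-preserving homeomorphism of $C$. Applied to the first factor of $C\times C$, this homeomorphism pulls the restriction of $e_1$ back to that of $e_u$. Thus $G_u^\circ\cong G_1^\circ$.
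\end{proof}

\begin{proposition}\label{prop:distinct}
For each $u$, there are only finitely many $u'$ with $G_{u'}\cong G_u$.
\end{proposition}
\begin{proof}
The group $D$ has trivial centre and $\theta$ is nondegenerate, so the centre of $G_u$ is the kernel $\Z$ of the extension. An isomorphism $G_u\cong G_{u'}$ therefore induces an automorphism of $D\times\Z^4$ taking $e_u-\theta$ to $\pm(e_{u'}-\theta)$. Since $C/F=\mathbb P^1$, we have $H^1(D;\Q)=0$, so this automorphism preserves $D$. Hence $\pm e_{u'}$ lies in the $\operatorname{Out}(D)$-orbit of $e_u$.

It remains to see that $\operatorname{Out}(D)$ is finite. The group $D=\pi_1((C\times C\times Z')/F)$ is K\"ahler. By Theorem \ref{thm:fibrations}, a subgroup of finite index in $\Aut(D)$ preserves the kernels of both projections $D\to\Delta$. This subgroup embeds in $\Aut(\Delta)\times\Aut(\Delta)$. The inner automorphisms of $D$ have finite index there, because $\operatorname{Out}(\Delta)$ is finite.
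\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Proposition \ref{prop:distinct}, the groups $G_u$ with $u\in\Sigma$ form infinitely many isomorphism classes. By Propositions \ref{prop:kahler} and \ref{prop:twins}, they are of product type, hence residually finite, and they have the same profinite completion as the K\"ahler group $G_1$. Each contains the K\"ahler group $G_1^\circ$ with index $|F|$. By Theorem \ref{thm:main}, only finitely many of these isomorphism classes are K\"ahler.
\end{proof}

\end{document}
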